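# Torus-invariant primes in the quantum grassmannian: a short proof of generation by quantum Plücker coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois, Lenagan and Nolan proved that, when the deformation parameter $q$ is transcendental, each torus-invariant prime ideal of the quantum grassmannian is generated by an explicit polynormal sequence of quantum Plücker coordinates. We give a short proof of this theorem which is valid whenever $q$ is not a root of unity. The argument takes place inside the quantum grassmannian. It uses the quantum Plücker relations, a skew derivation attached to two adjacent columns, and an induction on degree. It needs no Gröbner bases, no specialisation to $q=1$ and no geometry of positroid varieties.

## 1. Introduction

The quantum grassmannian $A:=\mathcal O_q(G_{mn}(\mathbb F))$ is generated by the quantum Plücker coordinates $[I]$, where $I$ runs over the set $\Pi$ of $m$-element subsets of $[\![1,n]\!]:=\{1,\dots,n\}$. The torus $\mathcal H:=(\mathbb F^*)^n$ acts on $A$, and the $\mathcal H$-primes govern the prime spectrum. Launois, Lenagan and Rigal [LLR] showed that the $\mathcal H$-primes are completely prime, and parameterised them by the diagrams that also index Postnikov's cells in the totally nonnegative grassmannian [Po]. Later, Launois, Lenagan and Nolan [LLN, Theorem 1.1] found generators for these ideals when $q$ is transcendental over the prime field. The purpose of this paper is to prove their theorem more simply, under a weaker hypothesis.

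For $s\in[\![1,n]\!]$, order $[\![1,n]\!]$ by $s<_s\dots<_sn<_s1<_s\dots<_ss-1$. Compare members of $\Pi$ componentwise in this order. A sequence of elements of a ring is *polynormal* if each term is normal modulo the ideal generated by the earlier terms.

**Theorem 1.1.** *Let $\mathbb F$ be a field, and suppose that $q\in\mathbb F^*$ is not a root of unity. Then every $\mathcal H$-prime $P$ of $\mathcal O_q(G_{mn}(\mathbb F))$ is generated, as a right ideal and as a left ideal, by the following polynormal sequence of quantum Plücker coordinates.*

*If $P$ contains every quantum Plücker coordinate, list them all in lexicographic order. Otherwise, for each $s$ there is a $\le_s$-least $I_s\in\Pi$ with $[I_s]\notin P$. Let $L_s$ list the $[K]$ with $K\not\ge_sI_s$, in any order refining $\le_s$, and take the concatenation $(L_1,\dots,L_n)$.*

This is the sequence that appears in [LLN, §11]. The tuples $(I_1,\dots,I_n)$ that occur are exactly Postnikov's Grassmann necklaces; see Section 7. To our knowledge, the theorem is new when $q$ is algebraic.

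The proof in [LLN] localises $A$ and passes to partition subalgebras of quantum matrices. There it uses deleting derivations, path systems, and Casteels' Gröbner bases [Cas]. This gives generation up to localisation and leaves a torsion problem. The torsion is removed by working over a Laurent polynomial ring, setting $q=1$, and applying the theorem of Knutson, Lam and Speyer [KLS] on the ideals of positroid varieties, which rests on Frobenius splitting. We use none of these results. The only fact about the prime spectrum that our proof imports is complete primeness.

Our strategy is to consider all systems $r$ of rank conditions on cyclic intervals of columns at once. Let $\mathfrak a(r)$ be the ideal generated by the quantum Plücker coordinates that violate $r$. We prove two statements.

1. Containment between $\mathcal H$-primes can be tested on quantum Plücker coordinates.
2. Each $\mathfrak a(r)$ is the intersection of the $\mathcal H$-primes that contain it.

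Together they give the theorem. For the second, we write an element of the intersection as $[\gamma]y$ plus lexicographically earlier terms. We then show that $y$ lies in the corresponding intersection for another system $r^\gamma$, and use induction on the degree.

Several of the ideas have classical sources.

- The induction on degree follows the pattern of the principal radical systems of Hochster and Eagon [HE].
- The inequalities defining $r^\gamma$ are a two-factor version of the generalised antidiagonals of Almousa, Gao and Huang [AGH]. Their treatment of classical positroid varieties takes the theorem of [KLS] as an input.
- Section 4 adapts the addition and removal of bridges in total positivity (see [Lam, §7]). Removing a bridge is a homogeneous relative of one step of Cauchon's algorithm [Cau].
- Proposition 3.2 is, for positroids, a theorem of Oh [Oh]. We prove it by a non-crossing argument of the kind used by da Silva and in [ARW].
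- The $\mathfrak{sl}_2$-action in Lemma 2.2 is that of quantum skew Howe duality [CKM].

Section 2 collects the quoted results and proves an exchange relation. Section 3 determines which quantum Plücker coordinates belong to an $\mathcal H$-prime. Bridges are studied in Section 4 and applied to containments in Section 5. Theorem 1.1 is proved in Section 6, and Section 7 contains applications.

## 2. The quantum grassmannian and its relations

Throughout, $q\in\mathbb F^*$ is not a root of unity and $1\le m\le n$.

### 2.1. Basic definitions and known results

The algebra of $m\times n$ quantum matrices has generators $x_{ij}$ and, for $i<k$ and $j<l$, relations
$$x_{ij}x_{il}=qx_{il}x_{ij},\quad x_{ij}x_{kj}=qx_{kj}x_{ij},\quad x_{il}x_{kj}=x_{kj}x_{il},\quad x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj}.$$
Members of $\Pi$ are called *index sets*. The algebra $A$ is the subalgebra generated by the elements
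$$[I]:=\sum_{\sigma\in S_m}(-q)^{\ell(\sigma)}x_{\sigma(1),i_1}\cdots x_{\sigma(m),i_m},\qquad I=\{i_1<\dots<i_m\}\in\Pi .$$

The degrees in the $n$ columns give a $\mathbb Z^n$-grading of $A$. The words *homogeneous* and *graded* refer to this grading. The *degree* of a product of $d$ quantum Plücker coordinates is $d$. The torus $\mathcal H$ rescales the columns, and, as $\mathbb F$ is infinite, the $\mathcal H$-invariant ideals are the graded ones. An *$\mathcal H$-prime* is a proper graded ideal which, whenever it contains a product of two graded ideals, contains one of them. It is *relevant* if it omits some $[I]$.

We write $I+j$ and $I-j$ for adding and removing an element, and $\le$ for $\le_1$. Note that $I\le_sJ$ if and only if $|I\cap S|\ge|J\cap S|$ for every initial segment $S$ of $<_s$. We write $I<_{\rm lex}J$ when the least element of the symmetric difference lies in $I$; this total order refines $\le$. For any subsets $X,Y$, set
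$$e_j(X,Y):=|Y\cap[\![1,j-1]\!]|-|X\cap[\![1,j-1]\!]|.$$

We quote five published results, all of which predate [LLN].

**(K1)** *Plücker relations* [KLR, Theorem 2.5]. If $|U|=m-1$ and $|W|=m+1$, then
$$\sum_{j\in W\setminus U}(-q)^{e_j(U,W)}[U+j][W-j]=0 .$$

**(K2)** *Commutation* [KLR, Corollary 1.2]. If $I<_{\rm lex}J$, then $[I][J]-q^{|J\setminus I|}[J][I]$ is a linear combination of products $[K][L]$ with $K<_{\rm lex}I$.

**(K3)** *Straightening* [LR1, Theorem 3.4.4], [LRu, Theorem 3.5]. For each $s$, the algebra $A$ is a quantum graded algebra with a straightening law on $(\Pi,\le_s)$. In particular, $A$ is defined by quadratic relations, and the standard monomials $[K_1]\cdots[K_d]$ with $K_1\le_s\dots\le_sK_d$ form a basis. Moreover, for all $I,J$ there is $c\in\mathbb F^*$ such that $[I][J]-c[J][I]$ is a linear combination of products $[K][L]$ with $K<_sI$ and $K<_sJ$.

**(K4)** *Muir's law* [LR2, Proposition 1.3], after [KL, Theorem 3.4]. A quadratic relation in $\mathcal O_q(G_{m-1,n}(\mathbb F))$ whose index sets all avoid $j$ becomes a relation in $A$ when $j$ is added to each index set.

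**(K5)** *Complete primeness* [LLR, §§1 and 4]. Every $\mathcal H$-prime of $A$ is completely prime.

In (K3) we may keep only those $[K][L]$ that lie in the same homogeneous component as $[I][J]$. Then $K<_sJ$ forces $L>_sI$. Therefore
$$[I]\text{ is normal modulo }\langle[K]:K<_sI\rangle\text{, and also modulo }\langle[L]:L>_sI\rangle. \tag{2.1}$$
So a downward closed subset of $(\Pi,\le_s)$, listed in an order refining $\le_s$, gives a polynormal sequence. A concatenation of polynormal sequences is polynormal. Also, a polynormal sequence generates the same right, left and two-sided ideal.

### 2.2. Deleting and contracting a column

Fix a column $j$. Let $\Pi_j$ be either the family of index sets that avoid $j$ (if $m<n$), or the family of those that contain $j$ (if $m>1$). Let $\bar A$ be the quantum grassmannian on the other $n-1$ columns, with $m$ or $m-1$ rows respectively. For $K\in\Pi_j$, put $\bar K:=K\setminus\{j\}$.

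**Lemma 2.1.** *There is a surjective homomorphism $\pi:A\to\bar A$ with $\pi([K])=[\bar K]$ for $K\in\Pi_j$, whose kernel is generated by the $[K]$ with $K\notin\Pi_j$. Images and inverse images of $\mathcal H$-primes under $\pi$ are $\mathcal H$-primes. If $P$ is an $\mathcal H$-prime of $A$ and $K\in\Pi_j$, then $[\bar K]\in\pi(P)$ if and only if $[K]\in P$.*

*Proof.* Let $A_0$ be the subalgebra generated by the $[K]$ with $K\in\Pi_j$, and let $N$ be the ideal generated by the remaining $[K]$. The homogeneous component containing a monomial determines how many factors it has and how many of them involve $j$. So $A=A_0\oplus N$, and both summands are sums of homogeneous components. The projection onto $A_0$ is therefore a homomorphism that sends each graded ideal $P$ to $P\cap A_0$.

In view of (K5), it remains to identify $A_0$ with $\bar A$. In the first case they are equal by definition. In the second, (K3) and (K4) give a surjection $\bar A\to A_0$ with $[\bar K]\mapsto[K]$. It is injective, because it takes distinct standard monomials to distinct standard monomials. ∎

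### 2.3. An exchange relation

**Lemma 2.2.** *Let $V$ be an interval in $[\![1,n]\!]$, and let $I,J\in\Pi$ satisfy $|I\cap V|\ge|J\cap V|$. Then $[I][J]$ is a linear combination of products $[X][Y]$ such that*

1. *$|X\cap V|=|J\cap V|$ and $|Y\cap V|=|I\cap V|$;*
2. *outside $V$, the pair $(X,Y)$ is obtained from $(I,J)$ by moving some elements from the second set to the first.*

*Proof.* Set $k:=|I\cap V|-|J\cap V|$; we may assume that $k\ge1$. On the vector space whose basis is the set of all pairs $(X,Y)$ of subsets of $[\![1,n]\!]$, define
$$E_j(X,Y):=(-q)^{e_j(X,Y)}(X+j,Y-j)\quad\text{if }j\in Y\setminus X,$$
and $E_j(X,Y):=0$ otherwise. Then $E_jE_l=q^2E_lE_j$ for $j<l$.

Let $E_-$, $E_V$ and $E_+$ be the sums of the $E_j$ with $j$ to the left of $V$, in $V$, and to the right of $V$. Put $E:=E_-+E_V+E_+$. The three summands commute up to powers of $q$. Hence any monomial in them that involves $E_V$ is a multiple of some $E_Vu=Eu-(E_-+E_+)u$. Repeating this substitution gives
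$$E_V^k=ED+\sum_{t=0}^kc_tE_-^tE_+^{k-t}, \tag{2.2}$$
where $c_t\in\mathbb F$ and $D$ is a linear combination of products of $k-1$ of the $E_j$.

Suppose that $p$ elements of $V$ lie in exactly one of $I,J$. The pairs obtained by redistributing these elements between the two sets span a copy of $(\mathbb F^2)^{\otimes p}$, in which we give $(X,Y)$ the weight $|X\cap V|-|Y\cap V|$. On this space, $E_V$ is a nonzero multiple of
$$\sum_{t=1}^p\kappa^{\otimes(t-1)}\otimes e\otimes1^{\otimes(p-t)}.$$
Here $e$ raises weight $-1$ to weight $1$, and $\kappa$ acts on weight $\pm1$ by $v^{\pm1}$, where $v:=-q^{-1}$. This sum is the action of the raising generator of $U_v(\mathfrak{sl}_2)$ on a tensor power of the standard module. As $v$ is not a root of unity, that tensor power is a direct sum of the usual simple modules [Ja, Theorems 2.6 and 2.9]. So $E_V^k$ maps the space of weight $-k$ onto the space of weight $k$.

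Thus $(I,J)=E_V^k\xi$ for some $\xi$ of weight $-k$. Apply (2.2) to $\xi$, and then send each pair $(X,Y)$ to $[X][Y]$. The term $ED\xi$ goes to zero by (K1), and the other terms have the required form. ∎

## 3. $\mathcal H$-primes in the quantum grassmannian: membership

This section shows that the quantum Plücker coordinates in an $\mathcal H$-prime are determined by rank conditions on cyclic intervals. We use only basic matroid theory, for which see [Ox].

For a relevant $\mathcal H$-prime $P$, set $\mathcal M(P):=\{K\in\Pi:[K]\notin P\}$, and call its members the *bases of $P$*.

For example, fix $\gamma\in\Pi$ and let $\mathfrak p_\gamma:=\langle[K]:K\ne\gamma\rangle$. Then $A/\mathfrak p_\gamma$ is a polynomial ring in $[\gamma]$, since no other monomial lies in the homogeneous component of $[\gamma]^d$. Hence $\mathfrak p_\gamma$ is the unique $\mathcal H$-prime whose only basis is $\gamma$.

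### 3.1. The matroid of an $\mathcal H$-prime

**Lemma 3.1.** *Let $P$ be a relevant $\mathcal H$-prime.*

1. *$\mathcal M(P)$ is the set of bases of a matroid.*
2. *Let $a,b,c,d$ be distinct and in cyclic order, and let $B$ be a set of $m-2$ other columns. If $B+a+b$ and $B+c+d$ are bases, then so are $B+a+c$ and $B+b+d$.*

*Proof.* (1) Let $I,J$ be bases and $i\in I\setminus J$. In (K1) with $U=I-i$ and $W=J+i$, the term $[I][J]$ is not in $P$, by (K5). So some other term is not in $P$, and this is the exchange axiom.

(2) Write $[ab]$ for $[B+a+b]$, and so on. By cyclic symmetry it suffices to prove the following for $a<b<c<d$: if $[ac]$ or $[bd]$ is in $P$, then both $[ab][cd]$ and $[ad][bc]$ are in $P$. Taking $U=B+a$, $B+d$, $B+c$, $B+b$ in (K1) gives
$$\begin{aligned}[ab][cd]+q^2[ad][bc]&=q[ac][bd], & [ad][bc]+q^2[cd][ab]&=q[bd][ac],\\ [cd][ab]+[bc][ad]&=q^{-1}[ac][bd], & [bc][ad]+[ab][cd]&=q[bd][ac].\end{aligned}$$
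The right-hand sides lie in $P$. So, modulo $P$,
$$[ab][cd]\equiv-q^2[ad][bc]\equiv q^4[cd][ab]\equiv-q^4[bc][ad]\equiv q^4[ab][cd].$$
As $q^4\ne1$, all of these products lie in $P$. ∎

Write $\operatorname{rk}$ for the rank function of $\mathcal M(P)$. A column is a *loop* of $P$ if it is in no basis, and a *coloop* if it is in every basis. By the greedy algorithm, $P$ has a least basis and a greatest basis for each $\le_s$. The least basis meets each initial segment $S$ of $<_s$ in $\operatorname{rk}S$ elements, and the greatest basis does the same for final segments.

**Proposition 3.2.** *An index set $K$ is a basis of $P$ if and only if $|K\cap S|\le\operatorname{rk}S$ for every cyclic interval $S$.*

*Proof.* The condition is clearly necessary. Suppose that $K$ is not a basis. Then some set $S$, for instance $K$, satisfies $|K\cap S|>\operatorname{rk}S$. Call the maximal cyclic intervals in a set its *runs*, and choose $S$ with as few runs as possible. Assume, for a contradiction, that it has at least two.

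If no circuit in $S$ met two runs, then $\operatorname{rk}S$ would be the sum of the ranks of the runs, and one run could replace $S$. So there is a circuit $C\subseteq S$ with elements $a,c$ in different runs.

The chord from $a$ to $c$ divides the complement of $S$ into nonempty sets $T_1,T_2$. Each $S\cup T_k$ has fewer runs than $S$. Hence
$$\operatorname{rk}(S\cup T_1)+\operatorname{rk}(S\cup T_2)\ge m+|K\cap S|>m+\operatorname{rk}S .$$
Thus the contraction $\mathcal M(P)/S$ is not the direct sum of its restrictions to $T_1$ and $T_2$, so one of its cocircuits meets both. In other words, some hyperplane $Z\supseteq S$ omits an element $b\in T_1$ and an element $d\in T_2$.

Extend $C-c$ to a basis $B+a$ of $Z$. Then $B+c$ is also a basis of $Z$. So $B+a+b$ and $B+c+d$ are bases of $P$, whereas $B+a+c$ contains $C$. This contradicts Lemma 3.1(2). ∎

### 3.2. Bounds

For $K\in\Pi$ and $a,b\in[\![0,n]\!]$, set
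$$K(a,b):=|K\cap[\![1,b]\!]|-|K\cap[\![1,a]\!]|,$$
so that $K(a,b)=K(a,c)+K(c,b)$. If $a<b$, then $K(a,b)=|K\cap S_{ab}|$, where $S_{ab}:=[\![a+1,b]\!]$. If $a>b$, then $K(a,b)=|K\cap S_{ab}|-m$, where $S_{ab}:=[\![a+1,n]\!]\cup[\![1,b]\!]$. Every cyclic interval is some $S_{ab}$.

**Definition 3.3.** An index set $K$ *obeys* a function $r:[\![0,n]\!]^2\to\mathbb Z$ if $K(a,b)\le r(a,b)$ for all $a,b$; otherwise it *violates* $r$. We call $r$ a *bound* if $r(a,a)=0$ for all $a$, $r(0,n)=m$, and some index set obeys $r$. The ideal generated by the $[K]$ such that $K$ violates $r$ is denoted by $\mathfrak a(r)$.

The index sets that violate a single inequality form a downward closed set for some $\le_s$. By (2.1), the generators of $\mathfrak a(r)$ therefore generate it as a right ideal.

A relevant $\mathcal H$-prime $P$ gives the bound
$$r_P(a,b):=\max\{K(a,b):K\in\mathcal M(P)\},$$
which records the ranks of the cyclic intervals. We have $\mathfrak a(r)\subseteq P$ if and only if $r_P\le r$. By Proposition 3.2, the bases of $P$ are exactly the index sets that obey $r_P$. In particular,
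$$\mathcal M(Q)\subseteq\mathcal M(P)\iff r_Q\le r_P. \tag{3.1}$$

## 4. Bridges

In this section we fix $i$ with $1\le i<n$ and construct two operations on $\mathcal H$-primes.

For homogeneous $x$, let $w(x)$ be its degree in column $i$ minus its degree in column $i+1$. Quantum matrices carry a linear map $F$ such that $F(x_{ki})=x_{k,i+1}$, $F(x_{kj})=0$ for $j\neq i$, and
$$F(xy)=F(x)y+q^{w(x)}xF(y).$$
This is the action of a Chevalley generator of $U_q(\mathfrak{sl}_n)$ on the columns, and its existence can be checked directly on the defining relations. From the formula for $[K]$ we get $F[K]=[K-i+(i+1)]$ if $i\in K$ and $i+1\notin K$, and $F[K]=0$ otherwise.

So $F$ acts on $A$. It is locally nilpotent, because it lowers the degree in column $i$. For homogeneous $x$ and $y$, the $q$-Leibniz rule reads
$$F^k(xy)=\sum_{t=0}^kc_tF^t(x)F^{k-t}(y). \tag{4.1}$$
Each $c_t$ is a power of $q$ times a Gaussian binomial coefficient in $q^2$, and so is nonzero.

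### 4.1. Adding a bridge

For an ideal $P$, put $P^F:=\{x\in A:F^k(x)\in P\text{ for all }k\ge0\}$. This is the largest $F$-stable subspace of $P$.

**Lemma 4.1.** *If $P$ is a relevant $\mathcal H$-prime, then so is $P^F$. Its bases are those of $P$, together with the sets obtained from them by replacing $i+1$ by $i$. In particular, $r_{P^F}(a,b)=r_P(a,b)$ whenever $b\ne i$.*

*Proof.* By (4.1), $P^F$ is a graded ideal. Let $x,y\notin P^F$ be homogeneous, and choose $s,t$ minimal with $F^s(x),F^t(y)\notin P$. Modulo $P$, the element $F^{s+t}(xy)$ is a nonzero multiple of $F^s(x)F^t(y)$. So $xy\notin P^F$, and $P^F$ is an $\mathcal H$-prime.

The description of the bases follows from the formula for $F[K]$. Replacing $i+1$ by $i$ can increase $K(a,b)$ only when $b=i$. ∎

**Lemma 4.2.** *Let $\gamma$ be the $\le$-least basis of a relevant $\mathcal H$-prime $P$. If $i\in\gamma$ and $i+1\notin\gamma$, then $P^F=P$.*

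*Proof.* By Lemma 4.1, $r_{P^F}(0,b)=\gamma(0,b)$ for $b\neq i$. Also $r_{P^F}(0,i)\le\gamma(0,i-1)+1=\gamma(0,i)$. So $\gamma$ is the least basis of $P^F$ as well.

For homogeneous $x$, let $\chi(x)$ be its total degree in the columns outside $\gamma$. By (K2), applied to the factors of a monomial,
$$[\gamma]x\equiv q^{\chi(x)}x[\gamma]\pmod{P^F}. \tag{4.2}$$
Now take $x\in P$. Since $P^F$ is $F$-stable, we may apply $F$ to (4.2) and then reduce modulo $P$. This gives $q[\gamma]F(x)\equiv q^{\chi(x)}F(x)[\gamma]$. On the other hand, (4.2) for $F(x)$ gives $[\gamma]F(x)\equiv q^{\chi(x)+1}F(x)[\gamma]$.

Hence $(q^2-1)F(x)[\gamma]\in P$, and so $F(x)\in P$. ∎

### 4.2. Removing a bridge

Given a bound $r$, define a function $r'$ by
$$r'(a,i):=\max\{r(a,i-1),\ r(a,i+1)-1\}\qquad(a\ne i),$$
and $r':=r$ at all other pairs. Note that $r_1\le r_2$ implies $r_1'\le r_2'$.

**Lemma 4.3.** *Let $P$ be a relevant $\mathcal H$-prime for which $i+1$ is not a loop and $i$ is not a coloop. Then there is a relevant $\mathcal H$-prime $P'$ with $(P')^F=P^F$ and $r_{P'}=(r_P)'$.*

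*Proof.* By Lemma 4.1, replacing $P$ by $P^F$ preserves the hypotheses and does not change $(r_P)'$. So assume that $P=P^F$. Then replacing $i+1$ by $i$ in a basis gives a basis. It follows that $i$ is not a loop and that $i+1$ is not a coloop.

We use the order $<_{i+1}$, in which $i+1$ is least and $i$ is greatest. Let $G$ be the greatest basis of $P$. Then $i\in G$ and $i+1\notin G$. Put $G':=G-i+(i+1)$.

*Step 1: $G'$ is a basis of $P$.* By hypothesis, there are $s\in G$ and $t\notin G$ such that $G-s+(i+1)$ and $G-i+t$ are bases. If $s=i$ or $t=i+1$, we are done. Otherwise, with $B:=G-s-i$, these two bases are $B+i+(i+1)$ and $B+s+t$.

If $s<_{i+1}t$, then Lemma 3.1(2) shows that $B+t+(i+1)$ is a basis. Hence so is $B+t+i=G-s+t$, contradicting the choice of $G$. Therefore $t<_{i+1}s$, and Lemma 3.1(2) shows that $B+s+(i+1)=G'$ is a basis.

*Step 2: construction of $P'$.* The map $F$ acts on the domain $R:=A/P$. For nonzero homogeneous $x\in R$, let $\nu(x)$ be the largest $k$ with $F^k(x)\ne0$. By (4.1), $\nu(xy)=\nu(x)+\nu(y)$. So the nonzero homogeneous elements with $\nu=0$ form a multiplicative set $\Sigma$. By Step 1, $[G']\in\Sigma$ and $\nu([G])=1$.

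By (2.1), $[G]$ is normal in $R$. Thus $[G]R$ is a graded ideal, and it is disjoint from $\Sigma$ because $\nu$ is additive. Enlarge it to a graded ideal $P'/P$ that is maximal subject to being disjoint from $\Sigma$. Any two larger graded ideals meet $\Sigma$, and then so does their product. So $P'$ is an $\mathcal H$-prime, with $[G]\in P'$ and $[G']\notin P'$.

For each nonzero homogeneous $x\in R$, the element $F^{\nu(x)}(x)$ lies in $\Sigma$. Therefore $(P')^F=P$.

*Step 3: the ranks.* Lemma 4.1 gives $r_{P'}(a,b)=r_P(a,b)$ for $b\ne i$. Let $a\ne i$, and write $S_{ai}=S+i$. This is a final segment that omits $i+1$. Let $\operatorname{rk}$ and $\operatorname{rk}'$ be the rank functions of $P$ and $P'$. They agree on $S$ and on $S+i+(i+1)$, so we must prove that
$$\operatorname{rk}'(S+i)=\max\{\operatorname{rk}'S,\ \operatorname{rk}'(S+i+(i+1))-1\}.$$
The inequality $\ge$ holds in any matroid.

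If $\operatorname{rk}(S+i)=\operatorname{rk}S$, then $\operatorname{rk}'(S+i)\le\operatorname{rk}(S+i)=\operatorname{rk}'S$, as required. Otherwise $|G\cap S|=\operatorname{rk}(S+i)-1=\operatorname{rk}'S$. In $\mathcal M(P')$ the set $G-i$ is independent, so its closure contains $S$. This closure contains $i$, because $G$ is not a basis of $P'$. It omits $i+1$, because $G'$ is a basis. Hence $\operatorname{rk}'(S+i)=\operatorname{rk}'(S+i+(i+1))-1$. ∎

## 5. Containments between $\mathcal H$-primes

Both results of this section involve an index set $\gamma$ and a relevant $\mathcal H$-prime $Q$. Both are proved by induction on $n$ and, for fixed $n$, by decreasing induction on $\gamma$ with respect to $\le$.

Unless $\gamma$ is the greatest index set, we choose $i<n$ with $i\in\gamma$ and $i+1\notin\gamma$, and put $\gamma':=\gamma-i+(i+1)>\gamma$. There are then two cases.

- **Case A:** $i+1$ is a loop of $Q$, or $i$ is a coloop of $Q$. If $i+1$ is a loop, delete the column $j:=i+1$. If not, then $m>1$, and we contract the column $j:=i$. In the notation of Lemma 2.1, we have $\gamma\in\Pi_j$ and $\ker\pi\subseteq Q$.
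- **Case B:** neither holds, so that Lemma 4.3 provides $Q'$.

**Proposition 5.1.** *Let $P,Q$ be relevant $\mathcal H$-primes. If $\mathcal M(Q)\subseteq\mathcal M(P)$, then $P\subseteq Q$.*

*Proof.* Let $\gamma$ be the least basis of $P$. If $\gamma$ is the greatest index set, then $P=Q=\mathfrak p_\gamma$.

In Case A, Lemma 2.1 gives $\mathcal M(\pi(Q))\subseteq\mathcal M(\pi(P))$. By induction $\pi(P)\subseteq\pi(Q)$, and so $P\subseteq Q$.

In Case B, Lemma 4.3 applies to $P$ as well as to $Q$. We get $r_{Q'}=(r_Q)'\le(r_P)'=r_{P'}$, so $\mathcal M(Q')\subseteq\mathcal M(P')$ by (3.1). Also $r_{P'}(0,b)=\gamma'(0,b)$ for all $b$, so the least basis of $P'$ is $\gamma'$. By induction $P'\subseteq Q'$. Lemma 4.2 now yields
$$P=P^F=(P')^F\subseteq(Q')^F=Q^F\subseteq Q. \qquad∎$$

The second result shrinks $Q$ until a prescribed index set becomes a basis, without breaking a given bound.

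**Definition 5.2.** The *slack* of a bound $r$ at $\gamma$ is $\rho(a,b):=r(a,b)-\gamma(a,b)$. We say that $r$ is *$\gamma$-monotone* if $\rho(a,c)\le\rho(a,b)$ whenever $c$ lies between $a$ and $b$. Here "between" includes the endpoints, and $a,b$ may be in either order.

Suppose that $r$ is $\gamma$-monotone. Taking $c=a$ shows that $\rho\ge0$, so $\gamma$ obeys $r$. As $\rho(0,n)=0$, we have $\rho(0,c)=0$ for all $c$. Hence every index set $K$ that obeys $r$ satisfies $K\ge\gamma$.

**Proposition 5.3.** *Let $r$ be a $\gamma$-monotone bound, and let $Q$ be a relevant $\mathcal H$-prime with $r_Q\le r$. Then there is an $\mathcal H$-prime $P\subseteq Q$ with $[\gamma]\notin P$ and $r_P\le r$.*

*Proof.* If $\gamma$ is the greatest index set, then it is the only basis of $Q$, and we take $P=Q$.

*Case A.* Number the columns of $\bar A$ consecutively, and let $a\mapsto\bar a$ be the order-preserving surjection $[\![0,n]\!]\to[\![0,n-1]\!]$ that identifies $j-1$ with $j$. For $K\in\Pi_j$ we have
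$$K(a,b)-\gamma(a,b)=\bar K(\bar a,\bar b)-\bar\gamma(\bar a,\bar b).$$
Let $\bar r$ be the bound whose slack at $\bar\gamma$ is
$$\bar\rho(u,v):=\min\{\rho(a,b):\bar a=u,\ \bar b=v\}.$$
Then $K\in\Pi_j$ obeys $r$ if and only if $\bar K$ obeys $\bar r$. Also, $\bar r$ is $\bar\gamma$-monotone, because each point between $\bar a$ and $\bar b$ is the image of a point between $a$ and $b$. Apply the inductive hypothesis to $\bar r$ and $\pi(Q)$, and take the inverse image under $\pi$.

*Case B.* We have $r_{Q'}=(r_Q)'\le r'$, so $r'$ is a bound. Its slack $\rho'$ at $\gamma'$ agrees with $\rho$, except that
$$\rho'(a,i)=\max\{\rho(a,i-1),\rho(a,i+1)\}\quad(a\ne i),\qquad\rho'(i,b)=\rho(i,b)-1\quad(b\ne i).$$
Since $i+1$ is not a loop of $Q$, we have $\rho(i,i+1)\ge1$. Since $i$ is not a coloop, we have $\rho(i,i-1)\ge1$. It follows that $r'$ is $\gamma'$-monotone.

By induction, there is an $\mathcal H$-prime $L\subseteq Q'$ with $[\gamma']\notin L$ and $r_L\le r'$. Put $P:=L^F$. Then $P\subseteq(Q')^F\subseteq Q$. By Lemma 4.1, $[\gamma]\notin P$, and $r_P(a,b)\le r(a,b)$ for $b\ne i$.

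Finally, let $a\ne i$, and let $c=i\pm1$ be the neighbour of $i$ on the same side as $a$. As $i\in\gamma$ and $i+1\notin\gamma$, every index set $K$ satisfies $K(c,i)\le\gamma(c,i)$. Thus
$$r_P(a,i)\le r(a,c)+\gamma(c,i)\le r(a,i),$$
the last inequality by monotonicity. ∎

## 6. $\mathcal H$-primes in the quantum grassmannian: generation

We now show that $\mathfrak a(r)$ is an intersection of $\mathcal H$-primes, and deduce the main theorem.

Let $r$ be a bound obeyed by $\gamma$. Define
$$r^\gamma(a,c):=\min\{r(a,b)-\gamma(c,b):c\text{ lies between }a\text{ and }b\}.$$
The slack of $r^\gamma$ at $\gamma$, evaluated at $(a,c)$, is the minimum of $\rho(a,b)\ge0$ over these $b$. So $r^\gamma$ is a $\gamma$-monotone bound, and $r^\gamma\le r$. We also need the graded right ideal
$$N(r,\gamma):=\mathfrak a(r)+\sum_{K<_{\rm lex}\gamma}[K]A .$$

**Example 6.1.** Take $m=2$, $n=4$, $r(1,3)=1$ and $\gamma=\{1,3\}$. Then $[23]\in\mathfrak a(r)$. Also $r^\gamma(1,2)=0$, so $[24]\in\mathfrak a(r^\gamma)$. The relation $[13][24]=q^{-1}[12][34]+q[14][23]$ shows that $[\gamma][24]\in N(r,\gamma)$.

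**Lemma 6.2.** *If $\gamma$ obeys $r$, then $[\gamma]\,\mathfrak a(r^\gamma)\subseteq N(r,\gamma)$.*

*Proof.* The generators of $\mathfrak a(r^\gamma)$ generate it as a right ideal. So it is enough to show that $[\gamma][K]\in N(r,\gamma)$ when $K$ violates $r^\gamma$. In that case there are $a,b$, and $c$ between them, with
$$K(a,c)+\gamma(c,b)>r(a,b). \tag{6.1}$$
Put $V:=[\![c+1,\max\{a,b\}]\!]$.

First suppose that $|\gamma\cap V|\le|K\cap V|$. If $a>b$, then the left side of (6.1) is at most $\gamma(a,b)$, which is impossible. So $a\le b$, and the left side is at most $K(a,b)$. Hence $[K]\in\mathfrak a(r)$.

Otherwise, expand $[\gamma][K]$ by Lemma 2.2, and consider a term $[X][Y]$. If an element of $[\![1,c]\!]$ has moved to the first factor, then $X<_{\rm lex}\gamma$. If none has, then $X$ and $Y$ agree with $\gamma$ and $K$ on $[\![1,c]\!]$, while $|X\cap V|=|K\cap V|$ and $|Y\cap V|=|\gamma\cap V|$. The left side of (6.1) is then $Y(a,b)$ if $a\le b$, and $X(a,b)$ if $a>b$. So $X$ or $Y$ violates $r$. In all cases $[X][Y]\in N(r,\gamma)$. ∎

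**Theorem 6.3.** *For every bound $r$, the ideal $\mathfrak a(r)$ is the intersection of the relevant $\mathcal H$-primes $Q$ with $r_Q\le r$.*

*Proof.* The intersection is graded and contains $\mathfrak a(r)$. Let $x$ be a homogeneous element of it, of degree $d$. We show that $x\in\mathfrak a(r)$ by induction on $d$, for all bounds simultaneously. If $d=0$, then $x=0$, since $x\in\mathfrak p_K$ for any $K$ that obeys $r$.

Let $d\ge1$, and suppose that $x\notin\mathfrak a(r)$. Choose $\gamma$ lexicographically least such that $x\in N(r,\gamma)+[\gamma]A$. Then $x\notin N(r,\gamma)$; in particular, $\gamma$ obeys $r$. Write
$$x=x_0+[\gamma]y,$$
with $x_0\in N(r,\gamma)$ and $y$ homogeneous of degree $d-1$.

Let $Q$ be any relevant $\mathcal H$-prime with $r_Q\le r^\gamma$. Proposition 5.3 provides an $\mathcal H$-prime $P\subseteq Q$ with $[\gamma]\notin P$ and $r_P\le r^\gamma\le r$. Then $x\in P$ and $\mathfrak a(r)\subseteq P$. Every basis $K$ of $P$ satisfies $K\ge\gamma$, so $N(r,\gamma)\subseteq P$. Hence $[\gamma]y\in P$, and therefore $y\in P\subseteq Q$.

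By induction, $y\in\mathfrak a(r^\gamma)$. Lemma 6.2 now gives $x\in N(r,\gamma)$, a contradiction. ∎

**Proof of Theorem 1.1.** If $P$ is not relevant, it is generated by all of the quantum Plücker coordinates. Their lexicographic list is polynormal, by (2.1).

Let $P$ be relevant. By (3.1) and Proposition 5.1, every relevant $\mathcal H$-prime $Q$ with $r_Q\le r_P$ contains $P$. Theorem 6.3 therefore gives $P=\mathfrak a(r_P)$. So $P$ is generated by the quantum Plücker coordinates that it contains.

The set $I_s$ is the $\le_s$-least basis of $P$. Hence $K\ge_sI_s$ if and only if $|K\cap S|\le\operatorname{rk}S$ for all initial segments $S$ of $<_s$. By Proposition 3.2, the quantum Plücker coordinates in $P$ are precisely those that occur in $(L_1,\dots,L_n)$.

Each $L_s$ lists a downward closed subset of $(\Pi,\le_s)$. By (2.1), the concatenation is polynormal, and so it generates $P$ on either side. ∎

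## 7. The link with the totally nonnegative grassmannian and applications

A *positroid* is the matroid of a real $m\times n$ matrix of rank $m$ whose maximal minors are nonnegative. The next result identifies the sequences that can appear in Theorem 1.1. Its containment statement was obtained in [LLN, §11] for transcendental $q$.

**Theorem 7.1.** *The map $P\mapsto\mathcal M(P)$ is a bijection from the relevant $\mathcal H$-primes onto the positroids of rank $m$ on $[\![1,n]\!]$. Moreover, $P\subseteq Q$ if and only if $\mathcal M(Q)\subseteq\mathcal M(P)$.*

*Proof.* The containment statement and injectivity follow from Proposition 5.1.

To see that $\mathcal M(P)$ is a positroid, follow the induction in the proof of that proposition, with $Q=P$. The matroid $\{\gamma\}$ is a positroid.

In Case A, take a matrix for $\mathcal M(\pi(P))$ with nonnegative maximal minors, and insert a zero column in position $j$. If $j$ is a coloop, also add a top row with a single $1$ in column $j$, and negate the columns to the left of $j$.

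In Case B, we have $P=(P')^F$. Take a matrix for $\mathcal M(P')$ with nonnegative maximal minors, and add column $i+1$ to column $i$. The maximal minors remain nonnegative, and the bases change as in Lemma 4.1.

Finally, the relevant $\mathcal H$-primes and the positroids are each in bijection with the Le-diagrams that fit in an $m\times(n-m)$ rectangle, by [LLR, §4] and [Po, Theorem 6.5]. So the injection is onto. ∎

The tuple of least bases of a positroid is its Grassmann necklace, and every Grassmann necklace arises in this way [Po, §§16–17]. Thus Theorem 1.1, applied to each necklace in turn, lists generators for all of the relevant $\mathcal H$-primes. One can also test whether $[K]\in P$ by path systems in the Le-diagram of $P$ [LLN, Theorem 1.2]; we have neither used nor reproved that separate result.

**Corollary 7.2.** *Every nonempty sum of $\mathcal H$-primes of $A$ is an intersection of $\mathcal H$-primes.*

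*Proof.* We may assume that the sum omits some quantum Plücker coordinate, since otherwise it is itself an $\mathcal H$-prime. Then it equals $\mathfrak a(r)$, where $r$ is the pointwise minimum of the bounds of the summands. Apply Theorem 6.3. ∎

## References

Numbering in [KLR], [LLN] and [LLR] follows the arXiv versions.

[AGH] A. Almousa, S. Gao and D. Huang, *Standard monomials for positroid varieties*, arXiv:2309.15384.

[ARW] F. Ardila, F. Rincón and L. Williams, *Positroids and non-crossing partitions*, Trans. Amer. Math. Soc. 368 (2016).

[Cas] K. Casteels, *Quantum matrices by paths*, Algebra Number Theory 8 (2014); arXiv:1210.6399.

[Cau] G. Cauchon, *Effacement des dérivations et spectres premiers des algèbres quantiques*, J. Algebra 260 (2003).

[CKM] S. Cautis, J. Kamnitzer and S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).

[HE] M. Hochster and J. A. Eagon, *Cohen–Macaulay rings, invariant theory, and the generic perfection of determinantal loci*, Amer. J. Math. 93 (1971).

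[Ja] J. C. Jantzen, *Lectures on Quantum Groups*, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

[KL] D. Krob and B. Leclerc, *Minor identities for quasi-determinants and quantum determinants*, Comm. Math. Phys. 169 (1995).

[KLR] A. C. Kelly, T. H. Lenagan and L. Rigal, *Ring theoretic properties of quantum grassmannians*, J. Algebra Appl. 3 (2004); arXiv:math/0208152.

[KLS] A. Knutson, T. Lam and D. E. Speyer, *Positroid varieties: juggling and geometry*, Compos. Math. 149 (2013); arXiv:1111.3660.

[Lam] T. Lam, *Totally nonnegative Grassmannian and Grassmann polytopes*, arXiv:1506.00603.

[LLN] S. Launois, T. H. Lenagan and B. M. Nolan, *Total positivity is a quantum phenomenon: the grassmannian case*, Mem. Amer. Math. Soc. 291 (2023), no. 1448; arXiv:1906.06199.

[LLR] S. Launois, T. H. Lenagan and L. Rigal, *Prime ideals in the quantum grassmannian*, Selecta Math. 13 (2008); arXiv:0708.0744.

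[LR1] T. H. Lenagan and L. Rigal, *Quantum graded algebras with a straightening law and the AS-Cohen–Macaulay property for quantum determinantal rings and quantum grassmannians*, J. Algebra 301 (2006); arXiv:math/0403021.

[LR2] T. H. Lenagan and L. Rigal, *Quantum analogues of Schubert varieties in the grassmannian*, Glasgow Math. J. 50 (2008); arXiv:math/0610794.

[LRu] T. H. Lenagan and E. J. Russell, *Cyclic orders on the quantum grassmannian*, Arab. J. Sci. Eng. 33 (2008); arXiv:0806.3351.

[Oh] S. Oh, *Positroids and Schubert matroids*, J. Combin. Theory Ser. A 118 (2011).

[Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[Po] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.
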